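# Matter wave propagation above a step of arbitrary shape: sharp universal bounds and splitting of the critical boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stationary matter-wave transmission over a one-dimensional potential of arbitrary shape, for the cubic and a broad class of other repulsive nonlinearities. We prove that the solution is bounded whenever the total ascent of the potential does not exceed the critical height of the abrupt step, whatever descents are interposed. The resulting density bounds are attained by a rectangular barrier. The plane of total ascent and total descent is divided exactly into three regions, in which all, some, or none of the potentials sustain a bounded solution. For narrow monotone steps we show that the structure of the boundary is decided by the upstream tail. An exponentially small tail gives a single critical height. Any slower tail gives infinitely many isolated admissible heights, carrying transonic flows with longer and longer chains of dark solitons.

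**PACS numbers:** 03.75.-b, 03.75.Kk, 03.75.Lm, 05.45.Yv

**Keywords:** Gross-Pitaevskii equation, above-barrier reflection, critical velocity, transonic flow, dark solitons

Nonlinear Schrödinger equations govern coherent waves in optics, hydrodynamics and plasmas and, in the Gross-Pitaevskii form, the mean field of a Bose-Einstein condensate [1]. Since the superposition principle fails, even the passage of a beam over a potential step differs from its linear counterpart. For a prescribed transmitted wave, a bounded stationary solution need not exist.

For an abrupt step and the cubic nonlinearity, Ishkhanyan, Manukyan and Ishkhanyan [2] determined the parameters for which such a solution does exist. The curved part of their boundary carries the transonic "waterfall" flow [3,4], and general stationary states of the abrupt step are catalogued in [5,6]. Existence thresholds are also known for delta and rectangular obstacles [7,8], for very wide obstacles in the hydraulic approximation [7,9], and for model obstacles with a general local nonlinearity [10]. These results concern particular profiles or limits. A recent study of measure potentials [11] treats subsonic flow. Bounds valid for all shapes are known in linear scattering, where reflection is controlled by the total variation of the logarithm of the wave number [12].

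In the present paper we obtain sharp shape-independent results for the nonlinear problem. We first show that the diagram of [2] holds for every potential of bounded variation if the height of the step is replaced by the total ascent (statement I). We then find exactly when the shape matters (statement II). Finally, we show that the single boundary of [2] survives a slight smoothing of the step if and only if the tail is exponentially small (statement III). We use the standard analogy with a classical particle, as in [8].

In units $\hbar=m=1$ the equation reads

$$i\Psi_t=-\tfrac12\Psi_{xx}+\big(V(x)+f(|\Psi|^2)\big)\Psi. \tag{1}$$

We assume that $f(p)$ is real-analytic for $p>0$ and that

$$f'>0,\qquad (p^3f')'>0,\qquad f(+\infty)=+\infty. \tag{2}$$

This includes $f=gp$, all powers $gp^\gamma$ with $g,\gamma>0$, and their sums. The potential is right-continuous and of bounded variation, with $V(-\infty)=0$. We write $V(x)=a(x)-b(x)$, where $a(x)$ and $b(x)$ are its positive and negative variations on $(-\infty,x]$. We call $a=a(+\infty)$ the *total ascent* and $b=b(+\infty)$ the *total descent*.

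As in [2], the wave moves from right to left and leaves with unit density and velocity $k>0$. Put $\Psi=e^{-i\mu t}A(x)e^{i\theta(x)}$ and $p=A^2$. Then $p\theta'=-k$, $\mu=f(1)+k^2/2$, and

$$A''=2A\,\big(V-h(p)\big),\qquad h(p)=\mu-f(p)-\frac{k^2}{2p^2}. \tag{3}$$

We consider *outgoing* solutions, for which $(A,A')\to(1,0)$ as $x\to-\infty$. Such a solution is called bounded if $p$ is bounded on its maximal interval of existence. With $\Phi(p)=\int_1^ph$, Eq. (3) gives

$$H=\tfrac12A'^2+\Phi(p)-Vp,\qquad dH=-p\,dV,\qquad H(-\infty)=0. \tag{4}$$

Unless stated otherwise, the transmitted flow is supersonic, $k^2>f'(1)$. We have $h(1)=0$ and

$$h'(p)=\frac{k^2-p^3f'(p)}{p^3}. \tag{5}$$

By (2), $h'$ vanishes at a single sonic density $p_*>1$. It is positive and strictly decreasing for $p<p_*$, and negative for $p>p_*$. Moreover, $h\to-\infty$ as $p\to\infty$, while near $p=0$ we have $h\le-c/p^2$ with $c>0$, so that $\Phi\to+\infty$. Eq. (4) therefore shows that a bounded solution is global, with $A'$ and $1/p$ bounded as well.

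Let $M(r,p)=[\Phi(p)-\Phi(r)]/(p-r)$ be the mean of $h$ between $r$ and $p$. The derivative of $M(1,p)$ is $[h(p)-M(1,p)]/(p-1)$, and $(p-1)[h(p)-M(1,p)]$ has derivative $(p-1)h'(p)$. Hence, for $p>1$, the mean $M(1,p)$ increases up to a unique point $p_{\rm s}>p_*$ and then decreases. We define two heights,

$$V_{\rm s}=M(1,p_{\rm s})=h(p_{\rm s})\quad<\quad V_{\rm h}=h(p_*). \tag{6}$$

For $0\le\alpha\le V_{\rm s}$ and $v\le\alpha$, define $P=P(\alpha)\in[1,p_{\rm s}]$ and $Q=Q(\alpha,v)\in(0,1]$ by

$$M(1,P)=\alpha,\qquad M(Q,P)=v. \tag{7}$$

Note that $h(P)\ge\alpha$. The root $Q$ is unique: for $r\le1$ we have $h>h(r)$ on $(r,P)$, so $M(r,P)$ increases from $-\infty$ to $\alpha$ on $(0,1]$. In the cubic case $f=gp$,

$$V_{\rm s}=\tfrac12(k-\sqrt g)^2,\qquad V_{\rm h}=\mu-\tfrac32(gk)^{2/3},$$

$$P(\alpha)=\frac{k^2+g-2\alpha-\sqrt{(k^2+g-2\alpha)^2-4gk^2}}{2g}. \tag{8}$$

Thus $V_{\rm s}$ is the critical height of the abrupt step [2], and $V_{\rm h}$ is the hydraulic one [7,9].

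Our main tool is the family of sets

$$K(\alpha,v)=\{(p,A'):\ p\le P(\alpha),\ G\le0\},\qquad G=\tfrac12A'^2+\Phi(p)-\Phi(P)+v(P-p). \tag{9}$$

Since $G=\frac12A'^2-(P-p)[M(p,P)-v]$, each set is compact and lies in the strip $Q\le p\le P$.

**(I)** *At every point where $a(x)\le V_{\rm s}$, an outgoing solution lies in $K(a(x),V(x))$. If $a\le V_{\rm s}$, outgoing solutions exist, all of them are bounded, and*

$$Q(a,a-b)\le p(x)\le P(a)\qquad\text{for all }x. \tag{10}$$

*Both bounds are the best possible for the given $a$ and $b$.*

The proof rests on three properties of the sets (9).

(i) *$K(\alpha,v)$ is invariant where $V\equiv v$.* The function $G$ is conserved there. A trajectory could leave only through $p=P$, where $G\le0$ forces $A'=0$. At that point $A''=2A(v-h(P))\le0$, so it is a strict maximum or an equilibrium.

(ii) *$K(\alpha,v)\subset K(\alpha,v-t)$ for $t\ge0$.* This is immediate from $p\le P$.

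(iii) *$K(\alpha,v)\subset K(\alpha+t,v+t)$ for $0\le t\le V_{\rm s}-\alpha$.* This is the essential property. It says that earlier descents do not make an ascent more dangerous.

To prove (iii), let $0<\alpha<V_{\rm s}$ and put $\sigma=[h(P)-\alpha]/(P-1)>0$, so that $dP/d\alpha=1/\sigma$. We first show that

$$R(p):=\Phi(p)-\Phi(P)+h(P)(P-p)-\sigma(P-p)^2\ge0\qquad\text{for }p\le1. \tag{11}$$

We have $R(1)=R(P)=R'(P)=0$. By Rolle's theorem $R'$ vanishes at some $\xi\in(1,P)$, and $R''$ vanishes at a point to the right of $\xi$. By (5), $R''=h'-2\sigma$ has only one zero and is positive to its left. Hence $R'<0$ on $(0,\xi)$, which gives (11).

Now fix a point of $K(\alpha,v)$ and increase $\alpha$ and $v$ together at unit rate. The condition $p\le P$ is preserved, and

$$\dot G=P-p-\frac{h(P)-v}{\sigma}. \tag{12}$$

If $p\ge1$, then $v\le\alpha$ gives $\dot G\le P-1-[h(P)-\alpha]/\sigma=0$. If $p<1$, then (11) gives

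$$G\ge\sigma(P-p)^2-[h(P)-v](P-p)=\sigma(P-p)\,\dot G .$$

This is a linear differential inequality, so $G$ remains nonpositive. The endpoint values $\alpha=0$ and $\alpha=V_{\rm s}$ follow by continuity, and (iii) is proved. Applying (iii) and then (ii) also shows that $K(\alpha,v)$ grows with $\alpha$.

Suppose that a solution lies in $K(\alpha,V(x_0))$ at $x_0$, and that $\alpha'=\alpha+a(x)-a(x_0)\le V_{\rm s}$ for some $x>x_0$. Then it lies in $K(\alpha',V(x))$ at $x$. For a piecewise constant potential this follows from (i)–(iii). A general potential is the $L^1(x_0,x)$ limit of the step functions obtained by sampling it, and their ascents are no larger. The corresponding solutions stay in one compact set, so they converge to the true solution by Gronwall's inequality.

For any $\varepsilon>0$ the point $(1,0)$ is interior to $K(\varepsilon,0)$. We may therefore take $\alpha=\varepsilon$ and $x_0$ far to the left, and then let $\varepsilon\to0$. This proves the first claim of (I) wherever $a(x)<V_{\rm s}$. If $a(x)$ reaches $V_{\rm s}$ at some point, the inclusion holds for the left limits at that point, and we restart the argument there.

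Properties (ii) and (iii) give $K(a(x),V(x))\subset K(a,a-b)$, which is (10). For existence, set $V=0$ and $p=1$ to the left of $x_0$, which does not increase $a(x)$. By compactness, a subsequence of these solutions converges as $x_0\to-\infty$. The limit is outgoing because $K(a(x),V(x))$ shrinks to $(1,0)$ as $x\to-\infty$.

It remains to prove sharpness. After a single jump of height $a$, Eq. (4) reads

$$\tfrac12A'^2=(p-1)\,[a-M(1,p)]. \tag{13}$$

For $0<a<V_{\rm s}$ the density reaches $P(a)$ after half a period. Lower the potential by $b$ at that point. The solution then follows the curve $G=0$ and attains both bounds (10). For $a=V_{\rm s}$ the bounds are approached as the barrier widens, and for $a=0$ a single downward jump attains them. This completes the proof of (I).

For a localized obstacle we have $a=b$, and for a single hump or well this number is simply its height or depth. In the cubic case, (I) guarantees a stationary flow past an obstacle of any shape whenever

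$$k\ge\sqrt g+\sqrt{2a}. \tag{14}$$

By (4) and (9), the drag on the obstacle then obeys the sharp bound $-\int p\,dV=H(+\infty)\le a\,[P(a)-1]$.

We can now divide the whole $(a,b)$ quadrant.

**(II)** *Consider all potentials with total ascent $a$ and total descent $b$.*

- *If $a\le V_{\rm s}$, every outgoing solution is bounded.*
- *If $a-b>V_{\rm h}$, every outgoing solution is unbounded.*
- *If $a>V_{\rm s}$ and $a-b\le V_{\rm h}$, some of these potentials give a bounded solution and others an unbounded one.*

The first case is (I). In the second case $V-V_{\rm h}$ has a positive lower bound for large $x$. Since $h\le V_{\rm h}$ everywhere and $h\le-c/p^2$ near zero, so does $A''$, and $A$ is unbounded.

In the third case, start with a jump of height $a$. By (13), $p$ increases without bound. Make the descent $b$ at a point where $p>p_*$ and $h(p)<a-b$. Beyond it $A'>0$ and $A''>0$, so the solution is unbounded.

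For a bounded example we use a nonlinear version of the quarter-wave antireflection layer. Let $r\ne r'$ lie in $(0,p_*]$, and start from the constant solution $p=r$ at the level $V=h(r)$. Jump to the intermediate level $M(r,r')$. Then

$$\tfrac12A'^2=(p-r)\,[M(r,r')-M(r,p)], \tag{15}$$

and, because $h$ is increasing on $(0,p_*]$, the density comes to rest at $r'$ after a finite distance. A second jump at that point, to $h(r')$, leaves the constant solution $p=r'$. The two jumps have the same sign. Use this construction once to descend from $0$ to $-b$, and once to ascend to $a-b\le V_{\rm h}$. This proves (II).

In particular, all monotone steps are admissible up to the height $V_{\rm s}$, some are admissible up to $V_{\rm h}$, and none above it. For the cubic example $g=\mu/3$ of [2], these heights are $\mu/6$ and $(1-2^{-1/3})\mu\approx0.206\,\mu$.

The remaining part of the diagram of [2] concerns $k^2\le f'(1)$. Assume in this case that $p^3f'\to0$ as $p\to0$, and that $V=0$ and $p=1$ on a left half-line. Properties (i) and (ii) with $P=1$ show that $p\le1$ for every nonincreasing potential. On the other hand, $h<0$ for $p>1$, so the unbounded example above works for every $a>0$. The sharp universal threshold for the ascent is therefore zero, again as for the abrupt step.

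We return to supersonic transmission and ask what happens between $V_{\rm s}$ and $V_{\rm h}$ for a fixed shape,

$$V(x)=V_0\,S(x/L),\qquad L>0. \tag{16}$$

Here $S$ is continuous and increases from $0$ to $1$. It is $C^1$ with $S'>0$ wherever $0<S<1$, and it is integrable at $-\infty$. We call its tail *light* if

$$\int_0^\infty e^{\varepsilon x}\,[1-S(x)]\,dx<\infty \tag{17}$$

for some $\varepsilon>0$, and *heavy* otherwise. Linear ramps and hyperbolic-tangent steps are light. The profile $\frac12(1+x/\sqrt{1+x^2})$ is heavy.

Write $S_L=S(x/L)$ and $u=A-1$. For $V_0>0$, statement (I) gives $|u|\le CS_L$ far to the left, and Eq. (3) becomes

$$u(x)=\frac1\omega\int_{-\infty}^x\sin\omega(x-y)\,\big[2V(1+u)+O(u^2)\big]\,dy,\qquad\omega^2=4h'(1). \tag{18}$$

Integration by parts shows that the term containing $2V$ alone is $O(S_L)$. On a half-line where $\int S_L$ is small, the right-hand side is thus a contraction in the norm $\sup|u|/S_L$. Hence the outgoing solution is unique and depends analytically on $V_0$. We call a height $V_0$ *admissible* if this solution is bounded. By (II), all heights $V_0\le V_{\rm s}$ are admissible and no height above $V_{\rm h}$ is.

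**(III)** *Suppose that $V_{\rm h}$ is not admissible, as is the case for all sufficiently small $L$. Then there is an admissible height $V_{\rm c}\in[V_{\rm s},V_{\rm h})$, tending to $V_{\rm s}$ as $L\to0$, with the following properties.*

- *If the tail is light and $L$ is sufficiently small, the admissible heights are exactly $V_0\le V_{\rm c}$.*
- *If the tail is heavy, then for any $L$ satisfying the hypothesis, the admissible heights above $V_{\rm c}$ form an infinite sequence of isolated points decreasing to $V_{\rm c}$. At each of them the density tends to a subsonic constant as $x\to+\infty$. The number of density dips grows without bound along the sequence, and it is infinite at $V_{\rm c}$.*

The hypothesis can fail only if the step of height $V_{\rm h}$ is exactly reflectionless. Indeed, at that level the limiting equation has $A''\ge0$, and its only bounded solution on the whole line is $p\equiv p_*$.

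To prove (III), let $V_{\rm s}\le V_0\le V_{\rm h}$, and let $q(x)\ge p_*$ solve $h(q)=V(x)$. This function is nonincreasing, with limits $q_\pm$ at $\pm\infty$. We measure the energy from the local saddle point $q$:

$$E=\tfrac12A'^2-\int_p^q[h(\xi)-V]\,d\xi,\qquad dE=(q-p)\,dV. \tag{19}$$

We need three observations that hold for any tail.

First, $A''>0$ wherever $p>q$. Hence the solution is unbounded if and only if $p>q$ and $A'>0$ at some point. The inadmissible heights thus form an open set, and bounded solutions obey $p\le q_-$. As $L\to0$ the solution tends to that of the abrupt step on compact intervals of its existence. By (13), it is therefore unbounded for small $L$, uniformly in $V_0\in[V_{\rm s}+\varepsilon,V_{\rm h}]$.

Second, a bounded solution either has maxima at arbitrarily large $x$ or is eventually monotone. In both cases there is a sequence $x_j\to\infty$ along which $A'\to0$ and $p\to\bar p$, with $h(\bar p)\ge V_0$. Consequently,

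$$E(+\infty)=-\int_{\bar p}^{q_+}(h-V_0)\,d\xi\le0. \tag{20}$$

Third, say that a solution *overshoots* if $p>q$ somewhere. This is an open condition on $V_0$. It holds at $V_{\rm h}$, and it fails at $V_{\rm s}$, where $p\le p_{\rm s}\le q$. Let $V_{\rm c}$ be the largest height without overshoot. It is admissible, and $V_{\rm c}\to V_{\rm s}$ as $L\to0$ by the first observation.

At $V_0=V_{\rm c}$ the function $E$ is nondecreasing, and

$$E(+\infty)=0. \tag{21}$$

Otherwise $E<0$ everywhere, so $p<q$ everywhere, and $E(x_0)+q_-[V_0-V(x_0)]<0$ for some large $x_0$. This inequality, and $p<q$ on $(-\infty,x_0]$, persist for slightly larger heights. By (19), $E$ then stays negative beyond $x_0$, so $p$ never reaches $q$. This contradicts the maximality of $V_{\rm c}$.

Consider now a light tail. Translate $S$ so that $V_{\rm h}S(0)\le V_{\rm s}/2$. Take two heights $V_0$ and $\tilde V_0=V_0+\delta$ in $[V_{\rm s},V_{\rm h}]$, with $\delta>0$, whose densities $p$ and $\tilde p$ do not exceed $q_-$ on $(-\infty,X]$, where $0<X\le\infty$. By (4), both solutions remain in a fixed compact set there. Applying Gronwall's inequality to (18) for $x\le0$, and to (3) for $x\ge0$, we get

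$$|p-1|+|\tilde p-1|\le C(L+x_+),\qquad|\tilde p-p|\le C\delta\,(L+x_+)\,e^{Cx_+}. \tag{22}$$

Here $x_+=\max(x,0)$, and $C$ is independent of $L$, $X$ and the heights. We have $E=H-[\Phi(q)-Vq]$, and the derivative of the bracket with respect to $V$ is $-q\le-p_*$. Thus (4) gives

$$\tilde E(X)-E(X)\ge\delta\,p_*S_L(X)-\delta\int_{-\infty}^X\tilde p\,dS_L-V_0\int_{-\infty}^X|\tilde p-p|\,dS_L .$$

For small $L$, condition (17) allows us to integrate (22) against $dS_L$, with the result

$$\tilde E(X)-E(X)\ge\delta\,\big[(p_*-1)S_L(X)-C'L\big]. \tag{23}$$

If a height above $V_{\rm c}$ were admissible, then (21) and (23) with $X=\infty$ would give it $E(+\infty)>0$, contrary to (20).

Suppose instead that a height in $[V_{\rm s},V_{\rm c})$ overshoots, and let $X$ be the first point where $p=q$. Then $E(X)\ge0$. By (22), $X$ exceeds a positive constant independent of $L$, so $S_L(X)$ is close to $1$. Now (23) gives $E(X)>0$ at the height $V_{\rm c}$, which is impossible. This proves the first part of (III).

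Let the tail be heavy, so that $S<1$ everywhere. We begin by showing that an overshoot at $x_1$ has only two possible outcomes:

(α) $p$ decreases monotonically to $q_+$ on $[x_1,\infty)$;

(β) the solution is unbounded, with at most one minimum and no maximum beyond $x_1$.

At any point with $p\ge q$ and $A'\ge0$ the solution starts to increase without bound, because either $A'>0$, or $A''>0$, or $A'''=2AV'>0$ there. So suppose that $A'(x_1)<0$. While $A'<0$, every entry into the region $p<q$ occurs with $E=A'^2/2>0$, and $E$ increases inside that region. By (20), the solution cannot stay there forever.

If $A'$ never vanishes, $p$ therefore tends to $q_+$, which is (α). If the first zero of $A'$ has $p\ge q$, we have (β). Otherwise it has $p<q$ and $E>0$. At any zero of $A'$ with these two properties, (19) forces $h(p)<V$, that is, $A''>0$. Hence $p$ turns once, increases until it meets $q$, and escapes. This is again (β).

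Next we show that at $V_0=V_{\rm c}$ the density crosses $p_*$ infinitely often. If $p\le p_*$ for all large $x$, then (20) gives $E(+\infty)<0$, contrary to (21).

If $p\ge p_*$ for all large $x$, then $p_*\le p\le q$ implies $A''\le0$. So $A$ increases to $\sqrt{q_+}$. The function $w=\sqrt{q_+}-A$ satisfies $w\ge0$, $w'\le0$ and

$$w''=\lambda^2w+O(w^2)+2A\,(V_{\rm c}-V),\qquad\lambda^2=-4q_+h'(q_+)>0. \tag{24}$$

For large $x$ we have $w''\ge(3\lambda/4)^2w$, so $w=O(e^{-3\lambda x/4})$ by the maximum principle. It follows that

$$\big[e^{\lambda x}(w'-\lambda w)\big]'=2AV_{\rm c}\,e^{\lambda x}(1-S_L)+O(e^{-\lambda x/2}). \tag{25}$$

The integral of the right-hand side diverges to $+\infty$, because the tail is heavy. This contradicts $w'-\lambda w\le0$. So there are infinitely many dips below $p_*$. By (21), they approach the dark soliton of the constant potential $V_{\rm c}$.

We now count the dips at higher steps. Choose $V_1\in(V_{\rm c},V_{\rm h})$ and $\eta>0$ such that $\int_{p_*}^q(h-V)\,d\xi\ge\eta$ whenever $V\le V_1$. At the height $V_{\rm c}$, pick $x_0$ with $p(x_0)>p_*$ and $E(x_0)>-\eta$. After lowering $V_1$, both inequalities hold for all $V_0\in[V_{\rm c},V_1]$.

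The function $E$ is nondecreasing where $p\le q$ and nonnegative where $p=q$. Hence $E>-\eta$ at every point beyond $x_0$ with $p\le q$. By (19), $A'\ne0$ whenever $p=p_*$ there, so all these crossings are transversal. Let $N(V_0)$ be the number of downward crossings beyond $x_0$. It has three properties:

- It is finite for $V_0\in(V_{\rm c},V_1]$, since these solutions overshoot and then follow (α) or (β).
- It is locally constant at each inadmissible height, since the crossings are transversal and the escape condition is open.
- It tends to infinity as $V_0\downarrow V_{\rm c}$, since any finite set of crossings present at $V_{\rm c}$ persists nearby.

These properties are incompatible with an interval $(V_{\rm c},V_{\rm c}+\varepsilon)$ free of admissible heights. Thus admissible heights accumulate at $V_{\rm c}$ from above. Each of them has outcome (α), so its density tends to the subsonic value $q_+>p_*$.

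Finally, we show that these heights are isolated. Near one of them, write $A=\sqrt{q_+}+y$ on $[x_2,\infty)$, with $x_2$ large. Then

$$y''-\lambda^2y=O(y^2)+O(V_0-V).$$

Invert the left-hand side on bounded functions with $y(x_2)$ prescribed. The contraction principle gives exactly one small bounded solution, and its slope $y'(x_2)$ is analytic in $y(x_2)$ and $V_0$. By (α), a neighbouring height is admissible exactly when its outgoing solution coincides with this small solution. The neighbouring admissible heights are therefore the zeros of an analytic function of $V_0$.

It follows that every admissible height in $(V_{\rm c},V_{\rm h})$ is either isolated or an interior point of the admissible set. That set is closed, so its interior is both open and closed in $(V_{\rm c},V_{\rm h})$. The heights near $V_{\rm h}$ are inadmissible, so the interior is empty. The admissible heights above $V_{\rm c}$ are thus isolated and accumulate only at $V_{\rm c}$. This completes the proof of (III).

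Discreteness of asymptotically homogeneous transonic flows was discussed earlier by Michel, Parentani and Zegers [13]. Statement (III) shows that for one fixed monotone profile and one fixed transmitted wave there can be infinitely many such flows, and identifies the tails responsible.

In summary, the boundary found in [2] for the abrupt step is the sharp sufficient condition for bounded transmission over any potential of bounded variation, with the total ascent in place of the height. The same holds for every nonlinearity satisfying (2). The rectangular barrier produces the largest density excursions, and antireflection steps reach the hydraulic limit, beyond which no shape is admissible. Slight smoothing preserves a single critical height when the tail is light, and produces an infinite sequence of transonic flows when it is heavy. These results concern the existence of stationary states; their dynamical stability is not addressed here.
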